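\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{microtype,amsmath,amsthm,amssymb,parskip,geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand\phi\varphi
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\e{\mathrm{e}}
\newcommand\s{\mathbf{s}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[The threshold for equidistribution]{The threshold for equidistribution of Euler's function in residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large a prime (or nearly prime) modulus $q$ can be if the values $\phi(n)$, $n\le x$, are to be equidistributed mod $q$ in total variation. The transition occurs at $q=x\exp(-\frac12T^2\log T+O(T^2))$, where $T=\log\log x$, and there are no exceptional moduli. For $q\le x^{2/7}$ we obtain an asymptotic formula in every coprime class, after discarding $o(x)$ inputs that do not depend on $q$. The same results hold for $\sigma$ and related functions. The work of Pollack, Singha Roy and Lebowitz-Lockard treats moduli bounded by a power of $\log x$.
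\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be an integer-valued multiplicative function whose values at primes are given by a polynomial. For fixed $q$, Narkiewicz \cite{Nar} found a criterion deciding whether
\begin{equation}\label{eq:wud}
\#\{n\le x: f(n)\equiv a \bmod q\}\sim\frac1{\phi(q)}\#\{n\le x:\gcd(f(n),q)=1\}
\end{equation}
for all $a$ coprime to $q$. Lebowitz-Lockard, Pollack and Singha Roy \cite{LPR} proved \eqref{eq:wud} for $f=\phi$, uniformly for primes $5\le q\le(\log x)^A$. Pollack and Singha Roy \cite{PSR} then obtained joint equidistribution for suitable families of $K$ such functions, when $q\le(\log x)^{1/K-\epsilon}$ and
\[ \delta(q):=\sum_{p\mid q}\frac1p \]
tends to $0$. More general moduli are treated in \cite{PSR2,SR}. All of these results stay within the range of the Siegel--Walfisz theorem.

The problem of finding the correct range of uniformity is raised in \cite{LPR}. It is observed there that \eqref{eq:wud} can be spoiled by a single popular value of $f$. In fact, infinitely many $v$ have more than $v^{1-\epsilon}$ preimages under $\phi$ \cite{fibers}, so \eqref{eq:wud} is not uniform up to any fixed power of $x$. But this obstruction involves only $o(x)$ inputs. It leaves open how long the bulk of the values remains equidistributed, which is measured by the total variation distance
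\[ d_f(x;q):=\frac1{2x}\sum_{a\bmod q}\left|\#\{n\le x:f(n)\equiv a\bmod q\}-\frac xq\right|. \]
We locate the point at which this distance passes from $0$ to $1$.

Call $f$ \textsf{totient-like} if it is multiplicative, takes nonzero integer values, and satisfies $f(p)=p+b$ for all primes $p$, where $b\ne0$ is fixed. Examples are $\phi$, $\sigma$ and Dedekind's function. Call $q$ \textsf{admissible} if $\delta(q)\le(\log x)^{-1/2}$. Every prime $q\ge(\log x)^{1/2}$ is admissible, and smaller primes are covered by the work quoted above. Put
\[ T:=\log\log x,\qquad q_0:=x\exp\left(-\tfrac12T^2\log T\right). \]

\begin{thm}\label{thm:main}
Fix a totient-like function $f$, and let $x\to\infty$.
\begin{enumerate}
\item[(a)] $d_f(x;q)\to0$, uniformly for admissible $q\le q_0\exp(-T^2)$.
\item[(b)] $d_f(x;q)\to1$, uniformly for all $q\ge q_0\exp(T^2)$.
\end{enumerate}
\end{thm}

For example, if $q$ is any prime with $(\log x)^{1/2}\le q\le x^{1-\epsilon}$, then all but $o(q)$ classes mod $q$ contain $\phi(n)$ for $(1+o(1))x/q$ integers $n\le x$. Part (b) is the easy half. It expresses the fact that a typical totient has abnormally many prime factors \cite{EP}, which Luca and Pollack \cite{LP} used to bound the typical multiplicity of $\phi(n)$ from below. Part (a) says that no other obstruction appears earlier.

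In a shorter range we can treat every coprime class.

\begin{thm}\label{thm:every}
Fix a totient-like function $f$. There is a set $\mathcal G=\mathcal G(x)$ of $(1+o(1))x$ positive integers not exceeding $x$ such that
\[ \#\{n\in\mathcal G:f(n)\equiv a\bmod q\}\sim x/q, \]
uniformly for admissible $q\le x^{2/7}$ and $a$ coprime to $q$.
\end{thm}

Both theorems require cancellation in character sums over shifted primes. For prime $q$, Karatsuba's classical estimate \cite{Kar} applies to sums of length at least $q^{1/2+\epsilon}$. This is not enough, since a positive proportion of our $n$ have no prime factor that large. We prove the following substitute.

\begin{thm}\label{thm:char}
There is an absolute constant $c>0$ with the following property. Fix $b\ne0$. If $\chi$ is a primitive character mod $q\ge3$ and $X\ge\max\{3,\exp((\log\log q)^{400})\}$, then
\[ \sum_{p\le X}\chi(p+b)\ll_b\pi(X)\left(\frac1{\phi(q)}+\frac1{(\log X)^c}\right). \]
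\end{thm}

The only recent result used without proof is OpenAI's zero-free half-plane for Dirichlet $L$-functions \cite{QRH}. Some input of this kind is unavoidable, as Theorem \ref{thm:char} contains Vinogradov's conjecture on the least nonresidue.

We do not treat polynomials of higher degree or moduli with small prime factors, and we do not claim that $2/7$ is optimal. The restriction to one function, however, is necessary. If $q=x^\epsilon$, a positive proportion of $n\le x$ have the form $mp$ with $m\le q^{1/2}$ and $p\nmid m$. For these $n$, the pair $(\phi(n),\sigma(n))$ occupies at most $q^{3/2}$ of the $q^2$ available classes.

Here is an outline of the proofs. For Theorem \ref{thm:main}(a), we confine the prime factors of $n$ to short intervals and estimate the mean square over $\chi$ of $\sum\chi(f(n))$. Following Matom\"aki and Radziwi\l\l{} \cite{MR}, we use one small prime factor to separate off a thin set of characters; compare \cite{KMT}, and \cite{AT} for totients in short intervals. Theorem \ref{thm:char} handles the thin set. The other characters are handled by counting congruences between products of shifted primes. The multiplicity of these products enters at full strength only in the diagonal term, and this is what gives the constant $\frac12$.

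Theorem \ref{thm:char} is proved by the determinant graph method of \cite{PD}. The padding by auxiliary primes, the subtraction of major arcs, the Diophantine restriction on vertices and the averaging over roots all come from that paper. For cancellation of the M\"obius function and other multiplicative functions on shifted primes, see also \cite{LWW,two}; Theorem \ref{thm:char} may overlap with consequences of the latter. Our contribution to the method is to make one auxiliary prime much larger than all the others together. The long moment expansion of \cite{PD} can then be replaced by the matrix Chernoff inequality, which allows a short and complete proof.

\subsection*{Notation and conventions}
The letters $p$ and $r$ denote primes. Implied constants may depend on $f$ and $b$. We write $\Omega(n)$ for the number of prime factors of $|n|$ with multiplicity, $\tau_j$ for the $j$-fold divisor function, and $\e(\xi)=\exp(2\pi i\xi)$. The symbol $\|\cdot\|$ denotes the operator norm of a matrix, or the distance from a real number to $\Z$. ``Almost all $n$'' means all but $o(x)$ integers $n\le x$.

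\section{Preparation}
\subsection{Consequences of a zero-free half-plane}
Theorem 1.1 of \cite{QRH} states that \emph{no Dirichlet $L$-function, including $\zeta(s)$, has a zero with $\Re s>7/8$}.

\begin{lem}\label{lem:zf}
Let $y\ge2$, let $t$ be real, and let $\chi$ be a nonprincipal character mod $q$. Then
\begin{enumerate}
\item[(a)] $\sum_{p\le y}\chi(p)p^{it}\ll y^{8/9}\log(q(2+|t|))$,
\item[(b)] $\sum_{n\ge1}\chi(n)\exp(-n/y)\ll y^{17/18}\exp(O(\sqrt{\log q}))$.
\end{enumerate}
Moreover, for an absolute constant $c_0>0$,
\begin{enumerate}
\item[(c)] $\pi(y;q,a)=(1+O(y^{-c_0}))\,\mathrm{li}(y)/\phi(q)$ whenever $q\le y^{0.41}$ and $\gcd(a,q)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mathcal L=\log(q(2+|t|))$. The partial fraction formula gives $(L'/L)(\sigma+it,\chi)\ll\mathcal L$ for $\sigma\ge0.88$, and (a) follows from Perron's formula.

Splitting $\sum_p\chi(p)p^{-s}$ at $\mathcal L^9$ and applying (a) to the tail, we get $\log L(\sigma+it,\chi)\ll\mathcal L^{1/2}$ for $\sigma\ge17/18$. Integrating $L(s,\chi)\Gamma(s)y^s$ along $\sigma=17/18$ gives (b).

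For (c), the explicit formula yields
\[ \phi(q)\psi(y;q,a)-y\ll\sum_{\chi\bmod q}\ \sum_{|\gamma|\le y}\frac{y^\beta}{1+|\gamma|}+q(\log y)^2, \]
where $\beta+i\gamma$ runs over the nontrivial zeros, so that $1/8\le\beta\le7/8$. Those with $\beta\le7/12$ contribute $O(qy^{7/12}(\log y)^2)$. By Huxley's density theorem \cite{Hux}, the $L$-functions mod $q$ have $O_\epsilon((qt_0)^{12(1-\sigma)/5+\epsilon})$ zeros with $\beta\ge\sigma\ge1/2$ and $|\gamma|\le t_0$, for $t_0\ge1$. So the remaining zeros contribute
\[ \ll_\epsilon y^{3\epsilon}\max_{\sigma\le7/8}y^\sigma q^{12(1-\sigma)/5}\le y^{0.998+3\epsilon}.\qedhere \]
\end{proof}

\subsection{Mean values and normal orders}
We use the standard mean value theorems \cite[Chapter 9]{IK}
\begin{align}
\sum_{\chi\bmod q}\Big|\sum_{n\le V}c_n\chi(n)\Big|^2&\le(q+V)\sum|c_n|^2,\label{eq:mvq}\\
\int_{-t_0}^{t_0}\Big|\sum_{n\le V}c_nn^{it}\Big|^2dt&\ll(t_0+V)\sum|c_n|^2.\label{eq:mvt}
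\end{align}
The next lemma is also standard; compare \cite[Lemma 14]{MR}.

\begin{lem}\label{lem:short}
Let $c_n$ be supported on $[V,20V]$, and let $0<h\le V/10$. Suppose that $\int_{-t_0}^{t_0}|\sum c_nn^{it}|^2dt\le Bt_0$ for all $t_0\ge V/h$. Then
\[ I(h):=\int\Big|\sum_{z<n\le z+h}c_n\Big|^2dz\ll hB. \]
\end{lem}

\begin{proof}
Averaging $I(h)\le2I(w)+2I(w-h)$ over $h\le w\le2h$ gives $I(h)\le\frac2h\int_0^{2h}I(w)\,dw$. Substitute $z+w=z\exp(u)$ and apply Plancherel's theorem in the variable $\log z$. This gives
\begin{align*}
I(h)&\ll V\sup_{0<u\ll h/V}\int\Big|\sum_{z<n\le z\exp(u)}c_n\Big|^2\frac{dz}z\\
&\ll V\int\Big|\sum c_nn^{it}\Big|^2\min\Big\{\frac{h^2}{V^2},\frac1{t^2}\Big\}\,dt\ll hB.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:normal}
Let $f$ be totient-like.
\begin{enumerate}
\item[(a)] Uniformly for admissible $q$, almost all $n$ have $\gcd(f(n),q)=1$.
\item[(b)] For almost all $n$, both $\sum_{p\mid n}\log\log p$ and $\sum_{p\mid n}\Omega(p+b)$ are within $T^{5/3}$ of $\frac12T^2$, and $\prod_{p\mid n}(p+b)$ has at most $T^{5/3}$ prime factors up to $T$, counted with multiplicity.
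\end{enumerate}
\end{lem}

\begin{proof}
Since $p+b$ never vanishes, the Brun--Titchmarsh inequality gives
\[ \sum_{p\le x,\ d\mid p+b}\frac1p\ll\frac T{\phi(d)}. \]
So only $O(xT\delta(q))=o(x)$ integers $n\le x$ have a prime factor $p$ with $\gcd(p+b,q)>1$. The least prime factor of $q$ tends to infinity. Hence so does the least squarefull $m$ with $\gcd(f(m),q)>1$, and (a) follows.

Summing the same bound over the powers $d$ of primes up to $T$ shows that the last quantity in (b) has mean $O(T\log T)$. The assertion about $\sum\log\log p$ follows from the Tur\'an--Kubilius inequality. Finally, a familiar consequence of the Bombieri--Vinogradov theorem (see \cite{EP} for $b=-1$; the proof is the same for any $b$) is
\[ \sum_{p\le y}(\Omega(p+b)-\log\log y)^2\ll\pi(y)\log\log y\qquad(y\ge3). \]
It implies that $\sum_{p\mid n}|\Omega(p+b)-\log\log p|$ has mean $O(T^{3/2})$.
\end{proof}

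\subsection{Random submatrices}
The following is a block version of estimates of Rudelson--Vershynin \cite{RV} and Tropp \cite{Tro08}.

\begin{lem}\label{lem:matrix}
Let $B$ be a real symmetric matrix whose index set is a disjoint union of sets $\mathcal I_r$, and suppose that $B$ vanishes on each $\mathcal I_r\times\mathcal I_r$. Let each $\mathcal I_r$ be divided into at least $y$ cells, some possibly empty. Let $k\ge1$, and assume there are at most $\exp(k)$ indices and at most $\exp(k)$ cells. Choose one cell from each $\mathcal I_r$, uniformly and independently, and let $\Pi$ be the coordinate projection onto their union. Then
\[ (\E\|\Pi B\Pi\|^{2k})^{1/2k}\ll\frac{\|B\|}y+\sqrt{\frac ky}\max_\pi\|B\pi\|+k\max_{\pi,\pi'}\|\pi'B\pi\|, \]
where $\pi,\pi'$ run over the projections onto single cells.
\end{lem}

\begin{proof}
Let $Y_r$ be independent positive semidefinite matrices of size at most $\exp(k)$, with $\|Y_r\|\le\beta$. The matrix Chernoff inequality \cite[Theorem 1.1]{Tro12} implies that
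\[ \mathbb P\Big(\Big\|\sum Y_r\Big\|\ge z\Big)\le\exp(k-z/\beta)\qquad\text{for }z\ge8\Big\|\sum\E Y_r\Big\|. \]
Thus $(\E\|\sum Y_r\|^k)^{1/k}\ll\|\sum\E Y_r\|+k\beta$.

Write $[\,\cdot\,]=(\E\|\cdot\|^{2k})^{1/2k}$, and let $\Pi_S$ be the projection onto the chosen cells with $r\in S$. For a fixed square matrix $C$, take $Y_r=C\Pi_{\{r\}}C^*$, $r\in S$. Since $\|\E\Pi_S\|\le1/y$, we obtain
\begin{equation}\label{eq:one}
[C\Pi_S]\ll y^{-1/2}\|C\|+k^{1/2}\max_\pi\|C\pi\|.
\end{equation}
Because the diagonal blocks vanish, $\Pi B\Pi$ is $4$ times the average over all $S$ of $\Pi_SB\Pi_{S^c}$. The two projections here are independent. Conditioning on $\Pi_S$ and using \eqref{eq:one},
\[ [\Pi_SB\Pi_{S^c}]\ll y^{-1/2}[B\Pi_S]+k^{1/2}\max_\pi[\pi B\Pi_S]; \]
moving the maximum outside the expectation has cost only a factor $\exp(k)^{1/2k}$. Now apply \eqref{eq:one} to each term.
\end{proof}

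\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
In this section and the next we assume Theorem \ref{thm:char}, which is proved in \S\ref{sec:char}.

\subsection{Moduli above the threshold}
Almost all $n$ have squarefull part $n_0\le T$. Write $f(n)=f(n_0)v$, where $v=\prod_{p\parallel n}(p+b)$. Then $0<|v|\le V$ for some $V=xT^{O(1)}$. By Lemma \ref{lem:normal}(b), for almost all $n$ the integer $v$ has at least $w:=\frac12T^2-3T^{5/3}$ prime factors exceeding $T$, with multiplicity. The number of such $v$ is at most
\[ 2V(T/2)^{-w}\prod_{T<p\le V}\left(1-\frac T{2p}\right)^{-1}\le q_0\exp\left(\left(\frac{1+\log2}2+o(1)\right)T^2\right). \]
As $1+\log2<2$, almost all $n$ have $f(n)$ in a set of $o(q)$ residue classes when $q\ge q_0\exp(T^2)$. This proves (b).

\subsection{Boxes}
Put $z=\exp(T^{3/2})$ and $\eta=T^{-3}$. Divide $(z,\infty)$ into the intervals $(z\exp(j\eta),z\exp((j+1)\eta)]$, $j\ge0$. A \textsf{box} is a set
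\[ \mathcal B=\{mp_1\cdots p_k:\ p_i\in I_i\text{ for }1\le i\le k\}, \]
where $m$ is a fixed integer with no prime factor exceeding $z$, and $I_1,\dots,I_k$ ($k\ge1$) are distinct intervals of our division, with right endpoints $y_1>\dots>y_k$. Distinct boxes are disjoint. The number $N_i$ of primes in $I_i$ satisfies $N_i\sim\eta y_i/\log y_i$.

Let $J$ be the number of $i$ with $y_i>x^{T^{-1/5}}$. Call $\mathcal B$ \textsf{regular} if
\begin{enumerate}
\item[(i)] $\mathcal B\subset(x/T,x]$,
\item[(ii)] $m\le\exp(T^{7/4})$ and $y_k\le\exp(T^{7/4})$,
\item[(iii)] $k\le T+T^{2/3}$ and $\sum_i\log\log y_i\le\frac12T^2+T^{7/4}$,
\item[(iv)] $\frac1{10}\log T\le J\le\log T$ and $y_1\cdots y_J\ge x^{0.99}$.
\end{enumerate}
Almost all $n$ lie in regular boxes. Indeed, only $O(x\eta T)$ integers $n\le x$ are divisible by a product of two primes from one interval. The bounds on $k$ and $J$ follow from the Tur\'an--Kubilius inequality, and the rest of (iii) from Lemma \ref{lem:normal}(b). The bounds on $m$ and $y_1\cdots y_J$ hold because the logarithm of the $y$-smooth part of $n$ has mean $O(\log y)$. The bound on $y_k$ follows from the sieve. Finally, any two elements of a box satisfying (iii) have ratio $1+O(T^{-2})$, which takes care of (i).

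Since $\sum_{v\le y}(3/2)^{\Omega(v)}\ll y(\log y)^{1/2}$, in a regular box we have
\begin{align}
\Omega(p+b)&\le T^{1/4}&&\text{for all but $o(N_k)$ primes $p\in I_k$},\label{eq:small}\\
\Omega(p+b)&\le10T&&\text{for all but at most $N_i/\log x$ primes $p\in I_i$}\quad(i\le J).\label{eq:large}
\end{align}

\subsection{A thin set of characters}
Fix a regular box and an admissible $q\le x$. For $i\le J$ and for $i=k$, put
\[ \nu_i(\chi)=\frac1{N_i}\sum_{p\in\mathcal A_i}\chi(p+b). \]
Here $\mathcal A_k$ is the set of primes in $I_k$ satisfying the inequality in \eqref{eq:small}. For $i\le J$, we allow $\mathcal A_i$ to be any set consisting of all but at most $N_i/\log x$ of the primes in $I_i$. Let $\chi_0$ be the principal character mod $q$, and define
\[ \mathcal X=\{\chi\ne\chi_0:\ |\nu_k(\chi)|>\exp(-T^{5/4})\}. \]

\begin{lem}\label{lem:thin}
Uniformly in the above choices, $\sum_{\chi\in\mathcal X}\prod_{i\le J}|\nu_i(\chi)|=o(1)$.
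\end{lem}

\begin{proof}
Let $j=\lceil\log x/\log y_k\rceil$, so that $\log j\le T$. An integer has at most $j^{jT^{1/4}}$ representations as an ordered product of $j$ factors $p+b$ with $p\in\mathcal A_k$. By \eqref{eq:mvq},
\[ \sum_\chi|\nu_k(\chi)|^{2j}\le2(2y_k/N_k)^jj^{jT^{1/4}}\le\exp(2jT^{5/4}). \]
Therefore $\#\mathcal X\le\exp(4jT^{5/4})\le x^{5T^{-1/4}}$, which is $y_i^{o(1)}$ for $i\le J$. The Hal\'asz--Montgomery inequality, with the weight $\exp(-n/y_i)$ and Lemma \ref{lem:zf}(b), now gives
\begin{equation}\label{eq:HM}
\sum_{\chi\in\mathcal X}|\nu_i(\chi)|^2\ll\frac{y_i+\#\mathcal X\cdot y_i^{17/18}\exp(O(\sqrt{\log x}))}{N_i}\ll T^3\log x\qquad(i\le J).
\end{equation}

Every $\chi\ne\chi_0$ has conductor at least $1/\delta(q)\ge(\log x)^{1/2}$. Replacing $\chi$ by the primitive character inducing it changes $\chi(p+b)$ for $O(\delta(q)\pi(y_i)+\sqrt{y_i}\log x)$ primes $p\le y_i$, by Brun--Titchmarsh. So Theorem \ref{thm:char}, applied at both endpoints of $I_i$, shows that $|\nu_i(\chi)|\le(\log x)^{-c'}$ for $i\le J$, with $c'>0$ absolute. Use this for $3\le i\le J$, and use Cauchy--Schwarz and \eqref{eq:HM} for $i=1,2$. The lemma follows because $J\to\infty$.
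\end{proof}

\subsection{Moduli below the threshold}
Suppose that $q\le q_0\exp(-T^2)$. For $i\le J$, let $\mathcal A_i$ consist of the primes satisfying the inequality in \eqref{eq:large}. Write
\[ t=\prod_{i\le J}(p_i+b),\qquad s=\prod_{J<i<k}(p_i+b). \]
Let $\mathcal B'$ be the set of $n\in\mathcal B$ with $p_i\in\mathcal A_i$ for $i\le J$ and $i=k$, and with $\Omega(s)\le\frac12T^2+T^{5/3}$. By Lemma \ref{lem:normal}, almost all $n$ lie in some $\mathcal B'$ and have $f(n)$ coprime to $q$. We have
\[ \frac1{\#\mathcal B}\sum_{n\in\mathcal B'}\chi(f(n))=\chi(f(m))\nu_k(\chi)\Psi(\chi),\qquad\Psi(\chi):=\frac1N\sum\chi(st), \]
where $N=N_1\cdots N_{k-1}$ and the last sum is over the permitted tuples $(p_1,\dots,p_{k-1})$. By Cauchy--Schwarz and orthogonality,
\begin{multline*}
\sum_{\substack{a\bmod q\\\gcd(a,q)=1}}\left|\#\{n\in\mathcal B':f(n)\equiv a\}-\frac{\#\{n\in\mathcal B':\gcd(f(n),q)=1\}}{\phi(q)}\right|\\
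\le\#\mathcal B\bigg(\sum_{\chi\ne\chi_0}|\nu_k(\chi)\Psi(\chi)|^2\bigg)^{1/2}.
\end{multline*}
Since $\phi(q)\sim q$, it is enough to show that the sum over $\chi$ is $o(1)$, uniformly in the box. We have $|\Psi|\le\prod_{i\le J}|\nu_i|\le1$, so Lemma \ref{lem:thin} disposes of $\chi\in\mathcal X$. By the definition of $\mathcal X$, it remains to prove that
\begin{equation}\label{eq:energy}
\sum_\chi|\Psi(\chi)|^2\le\exp(O(T(\log T)^2)).
\end{equation}

The left side is at most $q/N^2$ times the number of pairs of permitted tuples for which $st\equiv s't'\pmod q$ and $\gcd(st,q)=1$. All the products are bounded by $V:=\prod_{i<k}2y_i$. Conditions (i)--(iii) give $V\ge x\exp(-3T^{7/4})$ and
\[ N\ge V\prod_{i<k}\frac\eta{4\log y_i}\ge x\exp(-\tfrac12T^2-o(T^2)). \]

Consider first the pairs with $st=s't'$. Given the first tuple, there are at most
\[ k^{\Omega(st)}\le\exp(\tfrac12T^2\log T+o(T^2)) \]
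choices for the second. Our bound on $q$ shows that these pairs contribute at most $\exp(-\frac12T^2+o(T^2))$ to \eqref{eq:energy}.

For the other pairs, fix $s,s'$ and write $st-s't'=hq$, where $0<|h|\le V/q$. The integer $g=\gcd(s,s')$ is coprime to $q$, so it divides $h$. There are thus at most $2V/qg$ values of $h$. Each confines $t\le V/s$ to one class mod $s'/g$. By (iv) we have $ss'\le V$, so there are at most $4V^2/qss'$ pairs $(t,t')$ in all. Each $t$ comes from at most $J^{10TJ}$ tuples $(p_1,\dots,p_J)$, and $s,s'\ge\prod_{J<i<k}(y_i/2)$. The contribution to \eqref{eq:energy} is therefore
\[ \ll J^{20TJ}\frac{V^2}{N^2}\prod_{J<i<k}\left(\frac{2N_i}{y_i}\right)^2\le J^{20TJ}16^k\prod_{i\le J}\left(\frac{y_i}{N_i}\right)^2\le\exp(O(T(\log T)^2)). \]
This proves \eqref{eq:energy}, and with it Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:every}}
Let $\mathcal G$ be the set of $n$ that lie in a regular box and have $p_k\in\mathcal A_k$. It contains almost all $n$ and does not depend on $q$. Fix a regular box $\mathcal B$, and let $G_{\mathcal B}$ be the number of $n\in\mathcal B\cap\mathcal G$ with $\gcd(f(n),q)=1$. We show that, uniformly,
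\begin{equation}\label{eq:sandwich}
G_{\mathcal B}-o(\#\mathcal B)\le\phi(q)\,\#\{n\in\mathcal B\cap\mathcal G:f(n)\equiv a\bmod q\}\le(1+o(1))\#\mathcal B.
\end{equation}
The theorem follows on summing over boxes and using Lemma \ref{lem:normal}(a).

Suppose first that $y_1\le x^{0.7}$. The shortest initial segment of $y_1,\dots,y_J$ with product at least $x^{0.29}$ has product at most $x^{0.7}$. So by (iv), we can split $\{1,\dots,J\}$ into two sets $S$, each with $\prod_{i\in S}y_i\ge x^{0.29}>q$. For $i\le J$, take $\mathcal A_i$ to be the set of all primes in $I_i$. From \eqref{eq:mvq} and the bound $\sum_{v\le V}\tau_J(v)^2\le V(1+\log V)^{J^2}$, both sets $S$ satisfy
\[ \sum_\chi\prod_{i\in S}|\nu_i(\chi)|^2\le\exp(O(T(\log T)^2)). \]
Applying Cauchy--Schwarz outside $\mathcal X$ and Lemma \ref{lem:thin} on $\mathcal X$, we get
\[ \sum_{\chi\ne\chi_0}|\nu_k(\chi)|\prod_{i\le J}|\nu_i(\chi)|=o(1). \]
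Orthogonality now gives \eqref{eq:sandwich}.

Suppose instead that $y_1>x^{0.7}$, and write $n=p_1n'$. The congruence $f(n)\equiv a$ holds exactly when $f(n')$ is coprime to $q$ and $p_1\equiv af(n')^{-1}-b\pmod q$. If this class is coprime to $q$, it contains $(1+o(1))N_1/\phi(q)$ primes from $I_1$. This follows from Lemma \ref{lem:zf}(c), since $0.7\cdot0.41>2/7$. Otherwise it contains none, and $bf(n')\equiv a\pmod r$ for some $r\mid q$. Once the other factors of $n'$ are given, the last congruence places $p_2$ in at most one class mod $r$. By Brun--Titchmarsh for $r\le\sqrt{y_2}$ and the trivial bound for larger $r$, the proportion of $n'$ affected is
\[ \ll T^3\delta(q)+y_2^{-1/3}\log x=o(1). \]
So \eqref{eq:sandwich} holds in this case too. \qed

\section{Proof of Theorem \ref{thm:char}}\label{sec:char}
The notation of this section is independent of that of \S\ref{sec:main}. We may take $X$ large. As $\chi$ is primitive, the sum of $\chi(a+b)$ over the coprime classes $a$ mod $q$ is $\mu(q)\chi(b)$. So Lemma \ref{lem:zf}(c) proves the theorem when $q\le X^{1/3}$. Assume from now on that $q>X^{1/3}$, and put
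\[ L=\log X,\qquad W=\exp(L^{0.9}),\qquad K=1000. \]
An integer is \textsf{rough} if it has no prime factor up to $W$. The letter $y$ will denote a number with $\exp(L^{0.19})\le y\le\exp(L^{0.3})$. Since $\log q\le\exp(L^{1/400})$, we have for every residue class $a$ mod $s$
\begin{equation}\label{eq:primes}
\sum_{\substack{y<r\le z\\r\equiv a\bmod s}}\chi(r)r^{it}\ll y^{9/10}\qquad(z\le2y,\ |t|\le X^2).
\end{equation}
This is trivial if $s>y$. Otherwise it follows from Lemma \ref{lem:zf}(a), because the product of $\chi$ with any character mod $s$ is nonprincipal.

\begin{prop}\label{prop:II}
Let $(y_i,2y_i]$, for $1\le i\le K$, be disjoint intervals with $\exp(L^{1/300})\le y_i\le\exp(L^{1/100})$. Let $\mathcal P_i$ be the set of primes in $(y_i,2y_i]$ not dividing $q$, and let $\mathcal E=\{p_1\cdots p_K:p_i\in\mathcal P_i\}$. Suppose that
\[ M\ge W/2,\qquad N\ge M\exp(L^{1/2}),\qquad MN\le X. \]
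Let $|\alpha_m|,|\beta_n|,|\gamma_g|\le1$, with $\alpha$ and $\beta$ supported on the rough integers in $(M,2M]$ and $(N,2N]$ respectively. Then
\begin{equation}\label{eq:II}
\sum_{d\in\mathcal E}\ \sum_{y<r\le2y}\ \sum_{mn+b=drg}\alpha_m\beta_n\chi(dr)\gamma_g\ll MNL^{-24}.
\end{equation}
\end{prop}

\subsection{Deduction of the theorem}
Put $u_i=\lfloor L^{(K+i)/(200K)}\rfloor$, and define
\[ I_i=(2^{u_{i-1}},2^{u_i}]\quad(1\le i\le K),\qquad I_{K+1}=(2^{\lfloor L^{0.2}\rfloor},2^{\lfloor L^{0.3}\rfloor}]. \]
Let $\omega_i(g)$ count the primes in $I_i$ dividing $g$. As in Ramar\'e's identity, set
\[ F(l)=\chi(l)\sum_{\substack{l=p_1\cdots p_Krg,\ g\ge1\\p_i\in I_i,\ r\in I_{K+1}}}\ \prod_{i=1}^{K+1}\frac1{1+\omega_i(g)}. \]
Then $|F|\le1$. Also $F(l)=\chi(l)$ if $l>0$ has a prime factor in every $I_i$, none of them repeated. By the upper bound sieve, $F(p+b)=\chi(p+b)$ for all but $O(\pi(X)L^{-1/(200K)})$ primes $p\le X$.

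Let $\rho$ be the indicator of the rough integers. It suffices to prove that $\sum_{n\le X}\Lambda(n)\rho(n)F(n+b)\ll XL^{-0.4}$. We have $\rho\log=(\Lambda\rho)*\rho$ and $\sum_{n\le X}\rho(n)\log(X/n)\ll X/\log W$. So the sum in question is
\begin{equation}\label{eq:split}
L\sum_{n\le X}\rho(n)F(n+b)-\sum_{\substack{mn\le X\\m,n>W}}\Lambda(m)\rho(m)\rho(n)F(mn+b)+O(XL^{-0.9}).
\end{equation}

In the first sum, replace $\rho(n)$ by an upper bound sieve $\rho^+(n)=\sum_{j\mid n}w_j$, where $|w_j|\le1$ and $j\le X^{1/10}$. By the fundamental lemma \cite[Chapter 6]{IK}, the error is $O(X\exp(-L^{0.1}/10))$. We can write $F(l)=\sum_{l=rg,\,r\in I_{K+1}}\chi(r)\gamma_g$ with $|\gamma_g|\le1$. By Cauchy--Schwarz, the square of the contribution of a range $y<r\le2y$ is
\[ \ll\frac Xy\sum_{j,j'\le X^{1/10}}\bigg|\sum_{r,r'}\chi(r)\bar\chi(r')\,\#\Big\{g\le\frac{X+b}{\max\{r,r'\}}:j\mid rg-b,\ j'\mid r'g-b\Big\}\bigg|. \]
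The congruences on $g$ are solvable exactly when $r\nmid j$, $r'\nmid j'$ and $br\equiv br'\pmod{\gcd(j,j')}$. They then define one class mod $\mathrm{lcm}[j,j']$. For fixed $r'$, apply \eqref{eq:primes} and partial summation to the sum on $r$, noting that $O(L)$ primes divide $j$. The last display is
\[ \ll\frac Xy\sum_{j,j'\le X^{1/10}}\left(\frac{Xy^{9/10}}{\mathrm{lcm}[j,j']}+y^2\right)\ll X^2y^{-1/10}L^3. \]
So the first term of \eqref{eq:split} is negligible.

Divide the second sum into dyadic ranges $M<m\le2M$, $N<n\le2N$. Each contributes $O(MN/\log W)$, so those with $|\log(M/N)|<L^{1/2}$ contribute $O(XL^{-0.4})$ in total. In each of the $O(L^2)$ other ranges, remove the condition $mn\le X$ by Perron's formula, at the cost of a factor $O(L)$. Split $p_1,\dots,p_K,r$ into $O(L^{10.3})$ dyadic ranges and apply Proposition \ref{prop:II}, exchanging $m$ and $n$ if necessary. As $\Lambda(m)\ll L$, the total is $O(XL^{14.3-24})$. This proves Theorem \ref{thm:char}, given the proposition.

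\subsection{Passing to a graph}
We turn to Proposition \ref{prop:II}. From here on $r,r'$ are primes in $(y,2y]$. Put
\begin{gather*}
E=y_1\cdots y_K,\qquad J=\lfloor L^{1/10}\rfloor,\qquad\Delta=(J+1)^K\ge L^{100},\\
k=\lceil3\log y\rceil,\qquad h(l)=\sum_{mn+b=l}\alpha_m\beta_n.
\end{gather*}
By Cauchy--Schwarz, the square of the sum in \eqref{eq:II} is
\[ \ll\frac{MN}{Ey}\sum_{d,d',r,r'}\chi(dr)\bar\chi(d'r')\sum_gh(drg)\overline{h(d'r'g)}. \]
Shiu's bound for $\tau_2^2$ in progressions \cite{Shiu} shows that each sum on $g$ is $O(MNL^3/Ey)$. Only $O((Ey)^2\exp(-L^{1/300}))$ pairs $dr,d'r'$ have a common factor, so these are negligible. Let $S_0$ be the part of the multiple sum with $\gcd(dr,d'r')=1$. It suffices to show that
\begin{equation}\label{eq:S0}
S_0\ll k\Delta^{-1/2}EyMN.
\end{equation}

Let $\mathcal D^*$ be the set of products of $J$ distinct primes from each $\mathcal P_i$. Choose a power of two $D_0$ maximizing $\#(\mathcal D^*\cap(D_0,2D_0])/D_0$, and put
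\[ \mathcal D=\mathcal D^*\cap(D_0,2D_0],\qquad\mathcal N=\{Dd:D\in\mathcal D,\ d\in\mathcal E\},\qquad Z=D_0E. \]
The elements of $\mathcal N$ lie in $(Z,2^{K+1}Z]$. Since $\log Z\ll L^{0.11}$, both $Z$ and $L$ are $y^{o(1)}$.

A squarefree element of $\mathcal N$ has $\Delta$ factorizations $D'd'$ with $D'\in\mathcal D^*$ and $d'\in\mathcal E$. In each of them $D'\asymp D_0$, and there are $O(\#\mathcal D)$ such $D'$ by the choice of $D_0$. The elements that are not squarefree number $O(\#\mathcal D\cdot JE/\min y_i)$. Hence
\begin{equation}\label{eq:N}
\#\mathcal N\ll\#\mathcal D\cdot E/\Delta.
\end{equation}
Write $R\sim R'$ if $R=Dd$ and $R'=Dd'$, with $D\in\mathcal D$ and coprime $d,d'\in\mathcal E$. Necessarily $D=\gcd(R,R')$.

For a real even function $\kappa$ on $\Z$, define a symmetric matrix on triples $(v,R,r)$, where $v\in\Z^2$ and $R\in\mathcal N$, by
\[ B_\kappa((v,R,r),(v',R',r'))=\begin{cases}\kappa(\det(v,v')+bRr-bR'r')&\text{if $R\sim R'$ and $r\ne r'$},\\0&\text{otherwise}.\end{cases} \]
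Put $U=ZyM$ and $C=2^{K+3}$, and note that $N\ge U$. A \textsf{state} is a triple $\s=(v,R,r)$ in which $v=(Rrm,n)$ for integers $m,n$ with $U<Rrm\le CU$. Set
\[ \Phi(\s)=\chi(Rr)\overline{\alpha_m}\beta_n,\qquad S(\kappa)=\sum_{\s,\s'}\Phi(\s)B_\kappa(\s,\s')\overline{\Phi(\s')}. \]
The argument of $\kappa$ is $Rr(mn'+b)-R'r'(m'n+b)$, and so
\begin{equation}\label{eq:Sk}
S(\kappa)=\sum_{R\sim R'}\ \sum_{r\ne r'}\chi(Rr)\bar\chi(R'r')\sum_{l,l'}\overline{h(l)}h(l')\kappa(Rrl-R'r'l').
\end{equation}
If $\iota$ is the indicator of $0$, this gives $S(\iota)=\#\mathcal D\cdot S_0$. Put $\mathcal V=yMN\cdot\#\mathcal N$, so that $\sum|\Phi|^2\ll\mathcal V$. By \eqref{eq:N}, the estimate \eqref{eq:S0} will follow from
\begin{equation}\label{eq:goal}
S(\iota)\ll k\sqrt\Delta\,\mathcal V.
\end{equation}
In particular, terms of size $O(yMN)$ can be ignored.

\subsection{The major arcs}
Put $Q=y^{1/100}$ and $G=\lfloor y/Q^2\rfloor$. Let $j/s$ run over the reduced fractions mod $1$ with $s\le Q$, and define
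\[ \mathfrak m(u)=\frac1G\max\Big\{1-\frac{|u|}G,0\Big\}\sum_{j/s}\e(ju/s). \]
Then $|\mathfrak m|\ll Q^4/y$ and $\sum|\mathfrak m|\le Q^2$. The Fourier transform is a sum of Fej\'er kernels,
\[ \widehat{\mathfrak m}(\xi)=\sum_{j/s}\Big|\frac1G\sum_{u=1}^G\e(u(\xi-j/s))\Big|^2\ge0. \]
The fractions other than the one nearest to $\xi$ contribute $O(Q^6/G^2)$. Hence $\kappa:=\iota-\mathfrak m$ satisfies
\begin{equation}\label{eq:hat}
\widehat\kappa(\xi)\ll1\ \text{ for all }\xi,\qquad\widehat\kappa(\xi)\ll Q^{-2}\ \text{ if $|\xi-j/s|\le Q/y$ for some $s\le Q$}.
\end{equation}

We show that $S(\mathfrak m)$ can be ignored. Fix $R,R'$ in \eqref{eq:Sk}. Adding the terms with $r=r'$ costs $O(Q^4MNL^3)$, since they force $Rl=R'l'$. Up to a factor of modulus $1$, the completed sum is
\[ \int_0^1\widehat{\mathfrak m}(\xi)P(R\xi)\overline{P(R'\xi)}\,d\xi,\qquad P(\xi):=\sum_{r,l}\chi(r)\overline{h(l)}\e(rl\xi). \]
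By Cauchy--Schwarz we need only bound this integral when $R=R'$. It then equals
\begin{equation}\label{eq:major}
\sum_{j/s}\frac R{G^2}\int\Big|\sum_{z<n\le z+G/R}c_n\Big|^2dz,\qquad c_n:=\e(jRn/s)\sum_{rl=n}\chi(r)\overline{h(l)}.
\end{equation}
We have
\[ \int_{-t_0}^{t_0}\Big|\sum c_nn^{it}\Big|^2dt\ll t_0Q^2y^{9/5}MNL^3\qquad(t_0\ge MN). \]
For $t_0\le X^2$, this follows on splitting $r$ into classes mod $s$ and applying \eqref{eq:primes} to $r$ and \eqref{eq:mvt} to $l$. For larger $t_0$ it follows directly from \eqref{eq:mvt}, since $\sum|c_n|^2\ll yMNL^4$. By Lemma \ref{lem:short}, the expression \eqref{eq:major} is $O(Q^6y^{4/5}MNL^3)$. There are $y^{o(1)}$ pairs $R,R'$, so $S(\mathfrak m)\ll yMN$.

\subsection{Reduction to a random model}
It remains to bound $S(\kappa)$. Nonzero entries of $B_\kappa$ have $\det(v,v')\ll Zy$. Suppose that $\Phi(\s)\Phi(\s')\ne0$ and $v$ is not primitive. As $n$ is rough, a prime exceeding $W$ divides $\det(v,v')$. A nonzero entry would then require $Rrmn'=R'r'm'n$, whose right side is not divisible by $r$. So only primitive vectors contribute, and we consider no others.

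Let $\lambda$ be a real linear form, and let $v$ be primitive with $\lambda(v)>0$. Choose $w\in\Z^2$ with $\det(v,w)=1$, and put $\theta=\lambda(w)/\lambda(v)$. This is well defined mod $1$. Call $v$ \textsf{good} for $\lambda$ if
\begin{equation}\label{eq:good}
\|s\theta\|>y^{-1/2}\qquad\text{for all integers }1\le s\le y^{1/4}.
\end{equation}
A state is good if its vector is good for the first coordinate function.

Given a primitive vector $v=(a,n)$ with $U<a\le CU$, choose the $w$ above to have first coordinate $c\in[0,a)$. Thus $cn\equiv-1\pmod a$. Each coprime pair $(a,c)$ arises from $O(N/U)$ values of $n\in(N,2N]$. In the basis $v,w$, determinants are unchanged, $v$ becomes $(1,0)$, and the first coordinate function becomes
\[ \lambda(x_1,x_2)=ax_1+cx_2. \]
A step along a nonzero entry of $B_\kappa$ changes the slope $n/a$ by $O(Zy/U^2)$. So a walk of at most $2k$ steps from $v$ stays within $|x_2|\le H:=ZyL$. There are only $y^{2+o(1)}\le\exp(k)$ states in this region.

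The form $\lambda$ enters through size conditions and through divisibility conditions, and we now separate the two. Allow $a,c$ to be real, with $U<a\le CU$ and $0\le c<a$. Let $\tilde\lambda$ be a linear form modulo the least common multiple of all the $Rr$, chosen uniformly among the forms that are nonzero modulo each prime factor of that modulus. Let $V_\lambda$ be the set of primitive vectors $v=(x_1,x_2)$, good for $\lambda$, with $U<\lambda(v)\le CU$ and $|x_2|\le H$. Let $A_{\lambda,\tilde\lambda}$ be the restriction of $B_\kappa$ to the triples with $v\in V_\lambda$ and $Rr\mid\tilde\lambda(v)$. The following estimate is proved in \S\ref{sec:claim}.

\textbf{Claim.} If $(1,0)$ is good for $\lambda$, then $(\E\|A_{\lambda,\tilde\lambda}\|^{2k})^{1/2k}\ll k\sqrt\Delta$.

To compare with the model, let $\mathcal F(\lambda,\tilde\lambda)$ be a sum over walks of at most $2k$ steps from the vector $(1,0)$, with weights $O(1)^k$. Here size and goodness are tested with $\lambda$, and divisibility with $\tilde\lambda$. Then
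\begin{equation}\label{eq:transfer}
\sum_{\gcd(a,c)=1}\mathcal F(\lambda,\lambda)=\frac6{\pi^2}\iint\E\,\mathcal F(\lambda,\tilde\lambda)\,da\,dc+O(U^{3/2}).
\end{equation}
Indeed, there are $y^{O(k)}$ candidate walks. For each, the size and goodness conditions are decided by the position of $(a,c)$ relative to $y^{O(1)}$ lines, so they define a disjoint union of $y^{O(1)}$ convex sets. The divisibility conditions are congruences to a modulus $y^{O(k)}$. By M\"obius inversion, the number of coprime pairs in such a convex set and in a given primitive class is $6/\pi^2$ times the area, divided by the number of primitive classes, with error $O(U\log U)$. Since $y^{O(k)}=\exp(O(L^{0.6}))=U^{o(1)}$, we get \eqref{eq:transfer}.

We first apply this to the states that are not good, using walks of one step weighted by $|B_\kappa|$. The conditions $r\mid\tilde\lambda(v)$ and $r'\mid\tilde\lambda(v')$ hold together with probability at most $y^{-2}$, and each value of $\det(v,v')$ comes from $O(1)$ vectors $v'$. So $\E\mathcal F\ll Z^2Q^2$. The pairs $(a,c)$ for which $\theta=c/a$ violates \eqref{eq:good} have area $O(U^2y^{-1/4})$. Hence the terms of $S(\kappa)$ involving a state that is not good total
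\[ \ll\frac NU\left(U^2y^{-1/4}Z^2Q^2+U^{3/2}\right)\ll yMN. \]

Let $A$ and $\Phi_0$ be the restrictions of $B_\kappa$ and $\Phi$ to the good states. Then $A$ is a bounded self-adjoint operator on $\ell^2$, and H\"older's inequality for the spectral measure gives
\[ |\langle A\Phi_0,\Phi_0\rangle|^{2k}\le\langle\Phi_0,\Phi_0\rangle^{2k-1}\langle A^{2k}\Phi_0,\Phi_0\rangle. \]
The matrix $A^{2k}$ is positive semidefinite, so each entry is bounded by the mean of the two corresponding diagonal entries. Each row has at most $\exp(k)$ nonzero entries. Thus
\[ \langle A^{2k}\Phi_0,\Phi_0\rangle\le\exp(k)\sum_{\Phi_0(\s)\ne0}A^{2k}(\s,\s). \]
For a given good vector, the sum of these diagonal entries over all $R,r$ is $\mathcal F(\lambda,\lambda)$, where $\mathcal F(\lambda,\tilde\lambda)$ is the sum of the diagonal entries of $A_{\lambda,\tilde\lambda}^{2k}$ at the vector $(1,0)$. This $\mathcal F$ is a sum over closed walks. It lies between $0$ and $\exp(k)\|A_{\lambda,\tilde\lambda}\|^{2k}$, and vanishes unless $(1,0)$ is good. So \eqref{eq:transfer} and the Claim give
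\[ \langle A^{2k}\Phi_0,\Phi_0\rangle\le NU\cdot O(k\sqrt\Delta)^{2k}. \]
Since $NU=ZyMN\le\exp(k)\mathcal V$, we obtain $\langle A\Phi_0,\Phi_0\rangle\ll k\sqrt\Delta\,\mathcal V$. This proves \eqref{eq:goal}, and hence Proposition \ref{prop:II}.

\subsection{Proof of the Claim}\label{sec:claim}
Condition on $\tilde\lambda$ modulo the least common multiple of $\mathcal N$, and fix an integer lift of this reduction. Let $B$ be the restriction of $B_\kappa$ to the triples with $v\in V_\lambda$ and $R\mid\tilde\lambda(v)$, with no condition involving $r$. Divide the triples with a given $r$ into $r+1$ cells, according to the line spanned by $v$ in $\mathbb F_r^2$. The conditions $r\mid\tilde\lambda(v)$ select one cell for each $r$, uniformly and independently. By Lemma \ref{lem:matrix}, it suffices to prove that
\begin{equation}\label{eq:three}
\|B\|\ll y,\qquad\|B\pi\|\ll\sqrt{\Delta y},\qquad\|\pi'B\pi\|\ll1.
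\end{equation}

Give $\Z^2$ the Euclidean norm $|(x_1,x_2)|^2=(x_1+x_2c/a)^2+(x_2/y)^2$. The covolume is $1/y$, and the elements of $V_\lambda$ have norm $O(H/y)$. Since $(1,0)$ is good, every nonzero vector has norm at least $y^{-3/4}$. Take a reduced basis of determinant $1$. In this basis $V_\lambda$ lies in a box $|z_1|\le X_1$, $|z_2|\le X_2$, where
\begin{equation}\label{eq:box}
X_1X_2=y^{1+o(1)},\qquad1\le X_1,X_2\le y^{3/4+o(1)}.
\end{equation}

\emph{The norm of $B$.} Let $\mathcal M_\xi$ be the matrix $(\e(\xi\det(v,v')))$ on this box. Choose a reduced fraction $j/s$ with $s\le y/Q$ and $|\xi-j/s|\le Q/sy$. Up to a permutation of columns, $\mathcal M_\xi$ is the tensor product of $(\e(\xi z_1z_2))$ with its adjoint. Therefore
\[ \|\mathcal M_\xi\|\ll\sum_{|z|\le2X_1}\min\Big\{X_2,\frac1{\|\xi z\|}\Big\}\ll\Big(\frac{X_1X_2}s+X_1+X_2+s\Big)\log y. \]
This is at most $y^{1+o(1)}/Q$ if $s>Q$, and at most $y^{1+o(1)}$ always. By \eqref{eq:hat}, we have $|\widehat\kappa(\xi)|\,\|\mathcal M_\xi\|\le y^{1+o(1)}/Q$ for every $\xi$.

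Fix $R,R'$. For any functions $g(v,r)$ and $g'(v',r')$,
\begin{multline*}
\sum_{v,v',r,r'}\kappa(\det(v,v')+bRr-bR'r')g(v,r)\overline{g'(v',r')}\\
=\int_0^1\widehat\kappa(\xi)\sum_{v,v'}\mathcal M_\xi(v,v')\Big(\sum_rg(v,r)\e(bRr\xi)\Big)\overline{\Big(\sum_{r'}g'(v',r')\e(bR'r'\xi)\Big)}\,d\xi.
\end{multline*}
By Cauchy--Schwarz and Parseval, this form has norm at most $y^{1+o(1)}/Q$. Deleting the blocks $r=r'$ at most doubles the norm, and restricting the indices cannot increase it. Summing over the $y^{o(1)}$ pairs $R\sim R'$ gives $\|B\|\ll y$.

For the other two bounds in \eqref{eq:three}, we treat $\mathfrak m$ and $\iota$ separately.

\emph{The kernel $\mathfrak m$.} Both sides of the box are shorter than $r$, so a line mod $r$ contains at most $2\max X_i+1$ of its points. A cell thus has at most $y^{3/4+o(1)}$ elements, while there are at most $y^{2+o(1)}$ indices in all. The entries are $O(Q^4/y)$. Estimating by Hilbert--Schmidt norms,
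\[ \|B_{\mathfrak m}\pi\|\le Q^4y^{3/8+o(1)}\ll\sqrt y,\qquad\|\pi'B_{\mathfrak m}\pi\|\le Q^4y^{-1/4+o(1)}\ll1. \]

\emph{The kernel $\iota$.} Now $B_\iota$ is the adjacency matrix of a graph. By Schur's test, it is enough to show that every vertex $(v,R,r)$ has at most one neighbor in each cell, and $O(\Delta y)$ neighbors in all. Take $w$ and $\theta$ as in the definition of goodness for $v$. A neighbor $(v',R',r')$ has $v'=zv+tw$, where
\begin{equation}\label{eq:nbr}
t=b(R'r'-Rr),\qquad0<z+t\theta\le C.
\end{equation}

Suppose that two neighbors, distinguished by subscripts, lie in the same cell. They have the same $r'$, and $t_1\equiv t_2\equiv-bRr\not\equiv0\pmod{r'}$. Their vectors are proportional mod $r'$, so $z_1\equiv z_2\pmod{r'}$. Subtracting in \eqref{eq:nbr} and dividing by $r'$ gives
\[ \|b(R_1'-R_2')\theta\|\le C/y. \]
Since $|b(R_1'-R_2')|\le y^{1/4}$, condition \eqref{eq:good} forces $R_1'=R_2'$. Then $t_1=t_2$ and $|z_1-z_2|\le C$, so $z_1=z_2$. The two neighbors coincide.

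To count all neighbors, write $R=Dd$ and $R'=Dd'$. There are at most $\Delta$ choices for $d$ and at most $E$ for $d'$. Fix them. The condition $R'\mid\tilde\lambda(v')$ becomes
\[ z\,\tilde\lambda(v)/D\equiv bdr\,\tilde\lambda(w)\pmod{d'}. \]
A prime factor of $d'$ does not divide $bdr$, and cannot divide both $\tilde\lambda(v)$ and $\tilde\lambda(w)$. So $z$ lies in at most one class mod $d'$, and this class does not depend on $r'$. Dividing the inequality in \eqref{eq:nbr} by $d'$, we find that
\begin{equation}\label{eq:bohr}
\|bD\theta r'+\omega\|\le C/E
\end{equation}
for a real number $\omega$ independent of $r'$.

Choose coprime $j,s$ with $1\le s\le y^{1/2}$ and $|sbD\theta-j|\le y^{-1/2}$. By \eqref{eq:good} we have $s|b|D>y^{1/4}$, and so $s>E$. Any $s$ consecutive integers therefore include $O(s/E)$ solutions $r'$ of \eqref{eq:bohr}. This leaves $O(y/E)$ values of $r'$, each with $O(1)$ values of $z$. Summing over $d$ and $d'$ gives $O(\Delta y)$ neighbors. This proves \eqref{eq:three} and the Claim, and so completes the proofs of all three theorems. \qed

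\end{document}
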